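\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{againinner}{Theorem}
\newenvironment{again}[1]
  {\renewcommand\theagaininner{#1}\againinner}{\endagaininner}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sev}{\mathcal{V}}
\newcommand{\len}{\operatorname{len}}

\begin{document}
\title{Cardinalities of minimally Terracini sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

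\begin{abstract}
Take $x$ points spanning $\PP^n$ at which some hypersurface of degree $d$ is singular. If the conditions imposed by these singularities are dependent, but become independent once any point is dropped, what can $x$ be? We prove that $x>(nd+1)/2$ for all $n$ and $d$, which settles a conjecture of Ballico and Brambilla.

For $n=2$ we find all possible values of $x$, in every degree. For $n\geq 3$ we exclude about $\sqrt d$ intervals of values, whose endpoints depend on the parity of $d$, and we show that none of them can be enlarged when $d\geq 15$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[z_0,\dots,z_n]$ with $n\geq 2$, and let $H_W$ denote the Hilbert function of a subscheme $W\subseteq\PP^n$. A finite scheme $W$ is \emph{independent in degree $d$} if $H_W(d)$ equals its length $\len(W)$, and \emph{dependent} otherwise. For a finite set $S\subseteq\PP^n$, let $2S$ be the scheme defined by $\II_S^2$. Ballico and Brambilla \cite{BB1} call $S$ \emph{minimally Terracini} in degree $d$ if
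\begin{enumerate}
\item[(T1)] $S$ spans $\PP^n$;
\item[(T2)] $2S$ is dependent in degree $d$, and $2S'$ is independent in degree $d$ for every $S'\subsetneq S$;
\item[(T3)] some nonzero form of degree $d$ is singular at every point of $S$.
\end{enumerate}
Such sets of size $x$ form the \emph{minimal Terracini locus} $\TT(n,d;x)'$. Condition (T2) says that the affine tangent spaces to the Veronese variety at the points of $S$ are minimally dependent. These are the basic configurations at which the differential of the secant map drops rank, a phenomenon studied by Ballico and Chiantini in \cite{BC}. Put
\[
X(n,d):=\{x:\TT(n,d;x)'\neq\emptyset\}.
\]
The papers \cite{BB1,BB2} study the problem of finding this set, and in particular its \emph{gaps}, the intervals of integers that it misses. The following conjecture describes the first gap.

\begin{conjecture}[Ballico--Brambilla \cite{BB1}]\label{Conj: BB}
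If $d$ is large enough, then $\TT(n,d;x)'=\emptyset$ for all $x\leq\lfloor (nd+1)/2\rfloor$.
\end{conjecture}

The following results were known.
\begin{enumerate}
\item Without condition (T1), the first nonempty Terracini loci were described by Galuppi, Santarsiero, Torrance and Turatti in \cite{GSTT}.
\item For $n=2$, the first two gaps were found by Ballico and Brambilla in \cite{BB1}.
\item For $n=3$ and large $d$, they showed in \cite{BB1} that the only elements $x\leq 2d$ of $X(3,d)$ are $\lceil 3d/2\rceil+1$ and $2d$. They expected two similar gaps in every dimension.
\item For $n=2$, they showed in \cite{BB2} that the number of gaps is arbitrarily large when $d$ is large.
\end{enumerate}

We prove Conjecture~\ref{Conj: BB} with no restriction on the degree.

\begin{theorem}\label{Thm: lower}
For $n\geq2$ and $d\geq 1$, every $x\in X(n,d)$ satisfies $2x\geq nd+2$.
\end{theorem}

In the plane we solve the whole problem. The set $X(2,d)$ is empty for $d\leq 3$ (Remark~\ref{Rem: small d}), and in all other degrees it is as follows.

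\begin{theorem}\label{Thm: plane}
Let $d\geq 4$. An integer $x$ lies in $X(2,d)$ if and only if
\[
d+1\leq x\leq\Big\lceil\tfrac13\tbinom{d+2}{2}\Big\rceil
\]
and there is no integer $c\geq 2$ with
\[
cd+3-\tbinom{c-1}{2}<2x<(c+1)(d+2-c).
\]
\end{theorem}

For instance, $X(2,12)=\{13,18,19\}\cup\{22,\dots,31\}$.

\subsection{Gaps in higher dimension}

Our next result holds in every dimension and degree.

\begin{theorem}\label{Thm: gaps}
For $n\geq 2$ and $d,s\geq 1$, no $x\in X(n,d)$ satisfies
\[
(n+s-1)d+3<2x<(n+s)d+2-s(s+1).
\]
\end{theorem}

For $s=1$ it excludes $\lceil nd/2\rceil+1<x<\lceil (n+1)d/2\rceil$, which gives the second gap expected in \cite{BB1}. When $n\geq3$ and $d$ is even, the later gaps turn out to be longer. Define
\[
\gamma_d(s):=\begin{cases}
s(s+1)&\text{if $d$ is odd or $s=0$,}\\
s(s-1)+2&\text{if $d$ is even and $s\geq1$.}
\end{cases}
\]

\begin{theorem}\label{Thm: exact}
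Let $n\geq 3$ and $d\geq 1$.
\begin{enumerate}
\item For $s\geq 1$, no $x\in X(n,d)$ satisfies
\[
(n+s-1)d+3<2x<(n+s)d+2-\gamma_d(s).
\]
\item For $0\leq s\leq d/3-2$, the set $X(n,d)$ contains every integer $x$ with
\[
(n+s)d+2-\gamma_d(s)\leq 2x\leq (n+s)d+3.
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{Thm: lower} and~\ref{Thm: exact} determine $X(n,d)$ in the range $2x\leq(n+\lfloor d/3\rfloor-2)d+3$. For instance, the elements of $X(3,18)$ up to $64$ are
\[
28,\qquad 36,37,\qquad 44,45,46,\qquad 51,\dots,55,\qquad 57,\dots,64.
\]
If $d\geq 15$, then every $s$ for which (1) excludes an integer is covered by (2), so both endpoints of each of these gaps are exact (Lemma~\ref{Lem: range}). For $n\geq 3$ we do not decide whether there are further gaps above this range.

The argument has two steps. We first prove that a Hessian attached to a linear relation among the double points has maximal rank. This bounds the growth of a Hilbert function from below. If $x$ is small, the growth must then be constant in two consecutive degrees, and this produces a curve of low degree through $S$. The second step follows Davis \cite{Davis}, Bigatti, Geramita and Migliore \cite{BGM}, and Ahn and Migliore \cite{AM}. In the plane, the bound that it gives for Cayley--Bacharach schemes goes back to Ellia and Peskine \cite{EP}.

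For simple points in place of double points, the analogue of Theorem~\ref{Thm: lower} follows from the Kneser theorem of Mirandola and Z\'emor \cite{MZ}. It is related to the conjecture of Levinson and Ullery \cite{LU}, recently proved in \cite{Towers}. Those statements concern reduced sets, whereas our schemes need not be reduced.

Section~\ref{Sec: prelim} collects the background. We prove Theorem~\ref{Thm: lower} in Section~\ref{Sec: lower} and Theorem~\ref{Thm: gaps} in Section~\ref{Sec: gaps}. Section~\ref{Sec: plane} contains the proof of Theorem~\ref{Thm: plane}, and Section~\ref{Sec: space} that of Theorem~\ref{Thm: exact}. Three routine lemmas are left to Appendix~\ref{App}.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Cayley--Bacharach duality}

None of our restrictions on $x$, apart from the upper bound in Theorem~\ref{Thm: plane}, uses (T3).

\begin{definition}
A \emph{circuit of degree $d$} is a finite set $S\subseteq \PP^n$ satisfying (T1) and (T2).
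\end{definition}

Given a finite scheme $Z$, we dehomogenize by a linear form that vanishes at no point of $Z$. Let $V$ be the image of $R_1$ in the algebra $A=H^0(\OO_Z)$. The image of $R_k$ is then $V^k$, the span of all products of $k$ elements of $V$, and $\dim V^k=H_Z(k)$. The next lemma is a version of Chandler's curvilinear lemma \cite{Chandler}.

\begin{lemma}\label{Lem: duality}
Let $S$ be a circuit of degree $d$. There are a scheme $Z\subseteq 2S$ with support $S$ and $\len(Z)\leq 2|S|$, and a linear map $\lambda:A\to\CC$, such that
\begin{enumerate}
\item[(a)] $\lambda(V^d)=0$;
\item[(b)] $\ker\lambda$ contains no nonzero ideal, that is, the pairing $\lambda(fg)$ on $A$ is nondegenerate;
\item[(c)] $\lambda(\eta V^d)\neq0$ for every idempotent $\eta\neq 0,1$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $2S$ is dependent, some nonzero linear map $\lambda:H^0(\OO_{2S})\to\CC$ kills the image of $R_d$. Let $A$ be the quotient by the largest ideal contained in $\ker\lambda$. Then (a) and (b) hold. Every subspace of the maximal ideal of $\OO_{2P}$ is an ideal, so $Z$ has length at most $2$ at each point $P$.

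By (T2), no nonzero functional supported on a proper subset of $S$ kills $R_d$. Applied to $\lambda$, this shows that the support of $Z$ is $S$. Applied to $f\mapsto\lambda(\eta f)$, it gives (c).
\end{proof}

Whenever a circuit is given, $Z$, $A$, $V$ and $\lambda$ will have this meaning. By (T1) we may identify $V$ with $R_1$.

\subsection{Curves and regularity}

A \emph{curve} is a projective scheme of pure dimension one without embedded points. We write $\langle C\rangle$ for the linear span of $C$.

\begin{lemma}\label{Lem: curve}
Let $C$ be a connected reduced curve of degree $c$, and let $Y$ be a general hyperplane section.
\begin{enumerate}
\item We have $H_Y(1)=\dim\langle C\rangle$ and $\sum_{i=0}^kH_Y(i)\leq H_C(k)\leq ck+1$.
\item If $C$ contains a circuit $S$ of degree $d$, then
\[
2|S|\leq H_C(d)+2\leq cd+3.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $h^0(\OO_C)=1$ and the exact sequences
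\[
0\to\OO_C(k-1)\to\OO_C(k)\to\OO_Y(k)\to0.
\]
For (2), let $S'$ be $S$ with one point removed. The scheme $2S'\cap C$ has length at least $2|S|-2$, and it is independent in degree $d$ because $2S'$ is.
\end{proof}

We use two results on Castelnuovo--Mumford regularity.

\begin{theorem}[Bayer--Stillman {\cite[Theorem 1.10]{BS}}]\label{Thm: BS}
Let $J\subseteq R$ be an ideal generated by forms of degree at most $k$, and let $u,\ell$ be linear forms. If
\[
(J:u)_k=J_k,\qquad ((J,u):\ell)_k=(J,u)_k,\qquad (J,u,\ell)_k=R_k,
\]
then $J$ is $k$-regular.
\end{theorem}

\begin{theorem}[Giaimo \cite{Giaimo}]\label{Thm: Giaimo}
A connected reduced curve $C$ of degree $n+s$ that spans $\PP^n$ is $(s+2)$-regular. In particular, its ideal is generated in degrees at most $s+2$, and $R_k\to H^0(\OO_C(k))$ is onto for $k\geq s+1$.
\end{theorem}

\subsection{Nodal plane curves}

Put $N(k)=\binom{k+2}{2}$ for $k\geq 0$ and $N(k)=0$ for $k<0$. With $d$ fixed, put
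\[
g_c=\tbinom{c-1}{2},\qquad M_c=cd+1-g_c.
\]
A plane curve $D$ of degree $c$ has $H_D(k)=h^0(\OO_D(k))=N(k)-N(k-c)$. This equals $ck+1-g_c$ for $k\geq c-2$, so $H_D(d)=M_c$ for $c\leq d+2$. Let $\Sev_{c,\delta}$ be the variety of irreducible plane curves of degree $c$ with $\delta$ nodes and no other singularities.

\begin{theorem}\label{Thm: Severi}
Let $0\leq\delta\leq g_c$.
\begin{enumerate}
\item \textup{(Severi, Harris; see \cite{Harris})} The variety $\Sev_{c,\delta}$ is nonempty and irreducible of dimension $N(c)-1-\delta$. The nodes of each of its members are independent in degree $c-3$.
\item \textup{(Treger \cite{Treger})} If $\delta\geq c(c+3)/6$ and $(c,\delta)\neq(6,9)$, then the map $\Sev_{c,\delta}\to\operatorname{Sym}^\delta\PP^2$ sending a curve to its nodes is birational onto its image.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Lem: nodal}
Let $2\leq c\leq d/2+1$ and $D\in\Sev_{c,\delta}$. Let $S$ consist of the nodes of $D$ and $a$ general points of $D$, where $3\delta+2a\leq M_c$.
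\begin{enumerate}
\item The scheme $2S\cap D$ has length $3\delta+2a$ and is independent in degree $d$.
\item If also $a\leq H_D(d-c)$, then $2S\subseteq\PP^2$ is independent in degree $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of nodes, so that $2\Delta\subseteq D$. For $P\in\Delta$, choose a form $f$ of degree $c-3$ that vanishes on $\Delta\setminus\{P\}$ but not at $P$. Since $d>2(c-3)$, the multiples of $f^2$ of degree $d$ map onto $\OO_{2P}$. They vanish on the rest of $2\Delta$, so $2\Delta$ is independent in degree $d$.

A nonconstant rational function on $D$ has nonzero differential at a general point $P$. Hence $2P\cap D$ imposes two conditions on any given space of sections of $\OO_D(d)$ of dimension at least two. Adding the $a$ points one at a time gives (1).

Under the hypothesis of (2), the set $S\setminus\Delta$ is independent in degree $d-c$. We conclude by the exact sequence
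\[
0\to\II_{S\setminus\Delta}(d-c)\to\II_{2S}(d)\to\II_{2S\cap D,\,D}(d)\to0.\qedhere
\]
\end{proof}

\section{Lower bound}\label{Sec: lower}

This section proves Theorem~\ref{Thm: lower}. The following example shows where the number $nd+2$ comes from.

\begin{example}
A rational normal curve $C\subseteq\PP^n$ has $H_C(d)=nd+1$. If $S\subseteq C$ and $2|S|\geq nd+2$, then $2S\cap C$ is dependent in degree $d$, and so is $2S$. The function $H_C$ grows by exactly $n$ in each degree. We will show that, for any circuit, $H_Z$ grows at least as fast up to degree $d$.
\end{example}

Fix a circuit $S$ of degree $d$. For $u,\ell\in V$ with $u$ a unit of $A$, define a symmetric bilinear form on $V$ by
\[
b_{u,\ell}(y,w)=\lambda\big(\ell^{d-1}yw/u\big).
\]
Its kernel contains $u$, because $\lambda(V^d)=0$.

\begin{proposition}\label{Prop: Hessian}
For general $u,\ell\in V$, the kernel of $b_{u,\ell}$ is $\CC u$.
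\end{proposition}
\begin{proof}
The condition is open, so we only need one such pair. Suppose there is none. Fix $\ell\in V$, choose a unit $u\in V$ for which the rank of $b_{u,\ell}$ is maximal, and write $K_v$ for the kernel of $b_{v,\ell}$. On a small analytic neighborhood of $u$ in $V$, define a map $\varphi$ with values in $V^*$ by
\[
\varphi(v)(w)=\lambda\big(\ell^{d-1}w\log(v/u)\big),
\]
where the logarithm is given by its power series in $A$. The differential of $\varphi$ at $v$ is $b_{v,\ell}$, which has constant rank. After shrinking the neighborhood, the image of $\varphi$ is a manifold, and the fibers are connected manifolds with tangent spaces $K_v$.

Since $b_{v,\ell}$ is symmetric, $K_v$ is the annihilator of the tangent space to the image at $\varphi(v)$. So $K_v$ is constant along each fiber, and the fiber through $u$ is an open subset of $u+K_u$. Choose $y\in K_u\setminus\CC u$. Expanding $\varphi(u+\theta y)=0$ in powers of $\theta$ gives
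\[
\lambda\big(\ell^{d-1}w\,(y/u)^j\big)=0\qquad\text{for all $w\in V$ and $j\geq1$.}
\]
This also holds for $j=0$, by Lemma~\ref{Lem: duality}(a). As $S$ spans $\PP^n$, the function $y/u$ takes at least two values on $S$. Some polynomial in $y/u$ is therefore an idempotent $\eta\neq0,1$, and it satisfies
\begin{equation}\label{Eq: idempotent}
\lambda(\eta\,\ell^{d-1}V)=0.
\end{equation}

Thus every $\ell$ satisfies \eqref{Eq: idempotent} for some $\eta\neq0,1$. There are finitely many idempotents, and \eqref{Eq: idempotent} is a Zariski closed condition on $\ell$, so a single $\eta$ works for all $\ell$. The elements $\ell^{d-1}w$ span $V^d$. Hence $\lambda(\eta V^d)=0$, contrary to Lemma~\ref{Lem: duality}(c).
\end{proof}

\begin{remark}
The linearity of the fibers of a gradient map is classical. When $Z$ is reduced, $\varphi$ is a logarithm of the Horn--Kapranov parametrization \cite{Kapranov}. The proposition then reflects the known fact that the Gale dual of a dual defective toric variety has a proper subset with sum zero; see \cite{CC}.
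\end{remark}

From now on $u$ and $\ell$ are general. Let $I$ be the homogeneous ideal of $Z$, and put
\[
B=R/(I,u),\qquad h_k=\dim B_k=H_Z(k)-H_Z(k-1).
\]
Since $V^d\neq A$, we have
\begin{equation}\label{Eq: sum}
2|S|\geq\len(Z)\geq H_Z(d)+1=2+\sum_{k=1}^dh_k.
\end{equation}

\begin{corollary}\label{Cor: injective}
For $1\leq k\leq d$, the map $\ell^{k-1}:B_1\to B_k$ is injective. In particular, $h_k\geq n$.
\end{corollary}
\begin{proof}
Suppose that $\ell^{k-1}y=uf$ in $A$, with $y\in V$ and $f\in V^{k-1}$. Then $b_{u,\ell}(y,w)=\lambda(\ell^{d-k}fw)=0$ for all $w\in V$. By Proposition~\ref{Prop: Hessian}, $y\in\CC u$.
\end{proof}

\begin{again}{\ref{Thm: lower}}
For $n\geq2$ and $d\geq 1$, every $x\in X(n,d)$ satisfies $2x\geq nd+2$.
\end{again}
\begin{proof}
Combine \eqref{Eq: sum} with Corollary~\ref{Cor: injective}.
\end{proof}

\section{Gaps}\label{Sec: gaps}

To prove Theorem~\ref{Thm: gaps}, we show that a small circuit lies on a connected curve of small degree. We keep the notation of Section~\ref{Sec: lower}. Let $t$ be the least integer with $(B/\ell B)_t=0$. For $k\geq t$ the map $\ell:B_k\to B_{k+1}$ is onto, so $h_k\geq h_{k+1}$. Below $t$ we can improve Corollary~\ref{Cor: injective}.

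\begin{lemma}\label{Lem: gin}
If $1\leq k\leq d$ and $k<t$, then $h_k\geq n+k-1$.
\end{lemma}
\begin{proof}
Take general coordinates with $z_{n-1}=\ell$ and $z_n=u$, and use the reverse lexicographic order with $z_0>\dots>z_n$. Call a monomial \emph{standard} if it is not in the initial ideal of $I$. By \cite[Sections 15.7 and 15.9]{Eisenbud}, the standard monomials in $z_0,\dots,z_{n-1}$ form a basis of $B$, and those in $z_0,\dots,z_{n-2}$ form a basis of $B/\ell B$. Moreover, the initial ideal is Borel-fixed, so a standard monomial stays standard when one of its factors is replaced by a smaller variable.

As $k<t$, some monomial of degree $k$ in $z_0,\dots,z_{n-2}$ is standard. Hence all $k+1$ monomials of degree $k$ in $z_{n-2},z_{n-1}$ are standard. Next, a form in $z_0,\dots,z_{n-1}$ with initial term $z_iz_{n-1}^{k-1}$ is divisible by $z_{n-1}^{k-1}$, so it is nonzero in $B$ by Corollary~\ref{Cor: injective}. Thus the $n-2$ monomials $z_iz_{n-1}^{k-1}$ with $i\leq n-3$ are standard as well.
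\end{proof}

\begin{proposition}\label{Prop: curve}
Let $S$ be a circuit of degree $d$ and let $s\geq1$. If
\[
2|S|<(n+s)d+2-s(s+1),
\]
then $Z$ lies on a connected curve $\Gamma$ of degree at most $n+s-1$ such that
\begin{enumerate}
\item $R_d\to H^0(\OO_\Gamma(d))$ is onto;
\item $H_\Gamma(i)=H_Z(i)$ for $i\leq d-s$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first find two equal consecutive values of $h$. Put
\[
m_i=n+\min(s,\,i-1,\,d-i).
\]
Then $n+s-m_i\leq\max(0,s+1-i)+\max(0,s-d+i)$, and so
\[
\sum_{i=1}^dm_i\geq(n+s)d-s(s+1).
\]
By \eqref{Eq: sum}, there is an $i$ with $1\leq i\leq d$ and $h_i<m_i$. Lemma~\ref{Lem: gin} gives $i\geq t$. Therefore
\[
n+d-i>h_i\geq h_{i+1}\geq\dots\geq h_d\geq n,
\]
and $h_k=h_{k+1}$ for some $k$ with $i\leq k\leq d-1$. Take the largest such $k$. Then
\[
n+s-1\geq h_k=h_{k+1}\geq n+d-k-1,
\]
so $k\geq d-s$.

Next we construct the curve, as in \cite{AM}. Let $J$ be the ideal generated by the forms of degree at most $k$ in $I$. It is contained in $I$ and agrees with $I$ in degree $k$. The form $u$ is a nonzerodivisor modulo $I$, the map $\ell:B_k\to B_{k+1}$ is bijective, and $(B/\ell B)_k=0$. These three facts give the three hypotheses of Theorem~\ref{Thm: BS}, so $J$ is $k$-regular. They also show that
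\[
\dim(R/J)_{k+1}-\dim(R/J)_k=\dim (R/(J,u))_{k+1}=h_k.
\]
Let $W\supseteq Z$ be the scheme defined by $J$. It misses the linear space $u=\ell=0$, so $\dim W\leq1$. By regularity, for $j\geq k$ we have $(R/J)_j=H^0(\OO_W(j))$, and the dimension of this space is given by the Hilbert polynomial. Thus $W$ has dimension one and degree $h_k\leq n+s-1$.

It remains to discard the finite part of $W$. Let $\mathcal N\subseteq\OO_W$ be the ideal of sections with finite support, and let $W'$ be the curve that it defines. All sections of $\mathcal N(d)$ come from $R_d$. Their image in $A$ is therefore an ideal contained in $V^d$, and it is zero by Lemma~\ref{Lem: duality}(a) and (b). Hence $Z\subseteq W'$. Since $H^1(\mathcal N(d))=0$, the map $R_d\to H^0(\OO_{W'}(d))$ is onto.

Let $\Gamma$ be a connected component of $W'$ that meets $S$, and let $\eta\in A$ be the idempotent supported on $S\cap\Gamma$. The surjectivity just proved gives (1), and also $\eta V^d\subseteq V^d$. By Lemma~\ref{Lem: duality}(c), $\eta=1$, that is, $Z\subseteq\Gamma$. Finally, (2) holds because $Z\subseteq\Gamma\subseteq W$ and $J_i=I_i$ for $i\leq k$.
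\end{proof}

\begin{again}{\ref{Thm: gaps}}
For $n\geq 2$ and $d,s\geq 1$, no $x\in X(n,d)$ satisfies
\[
(n+s-1)d+3<2x<(n+s)d+2-s(s+1).
\]
\end{again}
\begin{proof}
If the second inequality holds, Proposition~\ref{Prop: curve} places the circuit on a connected reduced curve $\Gamma_{\mathrm{red}}$ of degree at most $n+s-1$. By Lemma~\ref{Lem: curve}(2), the first inequality fails.
\end{proof}

\section{Computing $X(2,d)$}\label{Sec: plane}

We turn to Theorem~\ref{Thm: plane}. Throughout this section $n=2$ and $N=N(d)$. Note that $N\equiv1\pmod 3$ if $3\mid d$, and $3\mid N$ otherwise. One construction accounts for almost all values of $x$.

\begin{proposition}\label{Prop: plane construction}
Let $2\leq c\leq d/2+1$ and $D\in\Sev_{c,\delta}$. Let $S$ consist of the nodes of $D$ and $a\geq3$ general points of $D$. If
\[
3\delta+2a\in\{M_c+1,M_c+2\}\qquad\text{and}\qquad a-1\leq H_D(d-c),
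\]
then $S$ is a circuit of degree $d$.
\end{proposition}
\begin{proof}
Three general points of $D$ span $\PP^2$. The scheme $2S$ is dependent because $2S\cap D$ has length greater than $H_D(d)=M_c$. Let $S'$ be $S$ with one point $P$ removed. If $P$ is one of the general points, then $2S'$ is independent by Lemma~\ref{Lem: nodal}(2).

If $P$ is a node, move one of the $a$ general points along $D$ into $P$. This specializes $S'$ to a set of the kind just treated. Independence is an open condition and $D$ is irreducible, so $2S'$ is independent.
\end{proof}

When $3\mid d$, the largest value of $x$ needs a separate argument, since counting dimensions no longer gives (T3).

\begin{proposition}\label{Prop: top}
If $3\mid d$ and $d\geq6$, then $(N+2)/3\in X(2,d)$.
\end{proposition}
\begin{proof}
For $d=6$, ten general points of a smooth cubic form a circuit by Proposition~\ref{Prop: plane construction}, and the double cubic gives (T3).

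Let $d\geq9$. Put $y=(N-1)/3=d(d+3)/6$ and $x=y+1$, so that $x\leq g_d$. By Theorem~\ref{Thm: Severi}, the varieties $\Sev_{d,y}$ and $\Sev_{d,x}$ are irreducible of dimensions $2y$ and $2y-1$, and on each of them the map to the set of nodes is generically finite. Let $S$ be the set of nodes of a general $F\in\Sev_{d,x}$. Then (T3) holds, $S$ is not collinear because $2x>d$, and $2S$ is dependent because $3x>N$.

For $Q\in S$, let $\Lambda(F,Q)$ be the linear system of curves of degree $d$ that are singular on $S\setminus\{Q\}$. As $3y=N-1$, it remains to prove that $\Lambda(F,Q)=\{F\}$ for every $Q$. If this fails, there is an irreducible family $\mathcal P$ of pairs $(F,Q)$, dominating $\Sev_{d,x}$, on which $\Lambda(F,Q)$ has constant dimension $r\geq1$.

Take a general pair in $\mathcal P$. Since $F$ is irreducible, $\Lambda(F,Q)$ has finitely many base points and its general member is irreducible. By Bertini's theorem, the general member is singular only at points where all members are singular. These points lie in $S$, and the general member has nodes there because $F$ does. The point $Q$ is not among them, as only finitely many curves of $\Sev_{d,x}$ have nodes $S$. So the general member lies in $\Sev_{d,y}$, and the members lying in $\Sev_{d,x}$ form a set of dimension at most $r-1$.

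It follows that the sets $S\setminus\{Q\}$ coming from $\mathcal P$ form a family of dimension at least $(2y-1)-(r-1)=2y-r$. Over a general one lies an $r$-dimensional family of curves of $\Sev_{d,y}$. Together these curves form a set of dimension $2y$, which is dense in $\Sev_{d,y}$. This contradicts generic finiteness on $\Sev_{d,y}$.
\end{proof}

\begin{again}{\ref{Thm: plane}}
Let $d\geq 4$. An integer $x$ lies in $X(2,d)$ if and only if $d+1\leq x\leq\lceil N/3\rceil$ and there is no integer $c\geq 2$ with
\[
M_c+2<2x<(c+1)(d+2-c).
\]
\end{again}
\begin{proof}
Let $S\in\TT(2,d;x)'$. Theorem~\ref{Thm: lower} gives $x\geq d+1$. Any $x-1$ of the double points are independent and lie on a curve of degree $d$. So $3(x-1)\leq N-1$, that is, $x\leq\lceil N/3\rceil$. Now suppose that $2x<(c+1)(d+2-c)$, which forces $c\leq d+1$. This is the hypothesis of Proposition~\ref{Prop: curve} with $s=c-1$. Hence $S$ lies on a reduced plane curve of degree at most $c$, and Lemma~\ref{Lem: curve}(2) gives $2x\leq M_c+2$.

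Conversely, let $x$ satisfy the stated conditions.
\begin{enumerate}
\item Case 1: $3x\leq N$. Lemma~\ref{Lem: numerics} provides $c$, $\delta$ and $a$ with $\delta+a=x$ to which Proposition~\ref{Prop: plane construction} applies. The resulting circuit satisfies (T3), because $H_{2S}(d)<3x\leq N$.
\item Case 2: $3x>N$. Then $3\mid d$ and $x=(N+2)/3$, so Proposition~\ref{Prop: top} applies.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{Rem: small d}
The bounds $d+1\leq x\leq\lceil N/3\rceil$ hold for all $d$. For $d\leq3$ they leave only $(d,x)=(3,4)$. In that case (T2) forbids three collinear points, and a cubic singular on $S$ would contain six lines. So $X(2,d)=\emptyset$ for $d\leq3$.
\end{remark}

\section{Computing the gaps for $n\geq3$}\label{Sec: space}

We prove the two parts of Theorem~\ref{Thm: exact} in turn. Throughout this section $n\geq3$.

\subsection{Even degree}

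In odd degree, the bound of Theorem~\ref{Thm: gaps} will be attained on a plane curve with rational curves attached at single points. In even degree such curves are ruled out by parity.

\begin{lemma}\label{Lem: tail}
Let $C$ be a connected reduced curve of degree $c\geq n+2$ that spans $\PP^n$, and let $Y$ be a general hyperplane section. If $H_Y(2)\leq n+1$, then $C=E\cup T$, where $E$ is a connected curve, $T$ is a rational normal curve of degree at most $n-2$, and the scheme $E\cap T$ is one reduced point.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem: curve}(1), we can choose coordinates on the hyperplane so that $Y$ contains the $n$ coordinate points. There are at least two other points $(p_1:\dots:p_n)$ of $Y$. Since $H_Y(2)\leq n+1$, their nonzero vectors $(p_ip_j)_{i<j}$ are all proportional. Such a vector determines which coordinates of the point are nonzero, and it determines the point if at least three are. So these points all lie on one coordinate line. Thus $Y$ consists of $c-n+2\geq4$ collinear points and $n-2$ further points, none of which lies in the span of the rest of $Y$.

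For each component of $C$, the variety of pairs formed by a point of the component and a hyperplane through it is irreducible. So the points of $Y$ on one component are all of the same kind. Let $D$ be the union of the components that give the collinear points.

We claim that $D$ is a plane curve. If $D$ has a connected subcurve of degree at least two, then that subcurve spans a plane by Lemma~\ref{Lem: curve}(1). This plane contains the general hyperplane section of $D$, and hence contains $D$. Otherwise $D$ contains three pairwise skew lines $L_1,L_2,L_3$. The line joining general points of $L_1$ and $L_2$ then meets $L_3$. So $L_3$ lies in the plane $\langle P,L_2\rangle$ for general $P\in L_1$, which is impossible as $L_2$ and $L_3$ are skew.

In particular $D$ is connected. Add the remaining components to $D$ one at a time, keeping the union connected. Let $T$ be the last one, let $\tau\leq n-2$ be its degree, and let $E$ be the union of all other components. Lemma~\ref{Lem: curve}(1) gives $\dim\langle T\rangle=\tau$ and $\dim\langle E\rangle=n-\tau$. Hence $T$ is a rational normal curve, and the two spans meet in a single point.
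\end{proof}

\begin{proposition}\label{Prop: even}
Let $d$ be even, $s\geq2$ and $c=n+s$. No circuit $S$ of degree $d$ satisfies
\[
(c-1)d+3<2|S|<cd-s(s-1).
\]
\end{proposition}
\begin{proof}
Suppose that $S$ does. By parity, $(c-1)d+4\leq cd-s(s-1)-2$, so $d\geq s(s-1)+6\geq4s$. Therefore
\[
2|S|<cd-s(s-1)\leq(c+1)d+2-(s+1)(s+2).
\]
Proposition~\ref{Prop: curve}, applied with $s+1$, gives a connected curve $C\supseteq Z$ of degree at most $c$. By Lemma~\ref{Lem: curve}(2),
\begin{equation}\label{Eq: no smaller}
\text{$S$ lies on no connected reduced curve of degree less than $c$.}
\end{equation}
So $C$ is reduced of degree $c$. Moreover $R_d\to H^0(\OO_C(d))$ is onto, and $H_C(d/2)=H_Z(d/2)$ because $d/2\leq d-s-1$. Let $Y$ be a general hyperplane section of $C$.

\begin{enumerate}
\item Case 1: $H_Y(2)\geq n+2$. The function $H_Y$ increases strictly until it reaches $c$, so $H_Y(i)\geq\min(c,n+i)$ for $i\geq2$. Lemma~\ref{Lem: curve}(1) gives
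\[
H_Z(d/2)\geq1+\tfrac{cd}{2}-s-\tbinom{s-1}{2}=\tfrac{cd}{2}-\tbinom s2.
\]
The space $V^{d/2}$ is isotropic for the nondegenerate pairing of Lemma~\ref{Lem: duality}(b). Hence
\[
2|S|\geq\len(Z)\geq2H_Z(d/2)\geq cd-s(s-1),
\]
contrary to our assumption.

\item Case 2: $H_Y(2)\leq n+1$. Write $C=E\cup T$ as in Lemma~\ref{Lem: tail}, with $E\cap T=\{Q\}$ and $\tau=\deg T$. By \eqref{Eq: no smaller}, some $P\in S$ lies on $T\setminus\{Q\}$. By (T1), $S\cap T$ is a proper subset of $S$, so (T2) gives $2|S\cap T|\leq\tau d+1$. As $d$ is even, this improves to
\[
2|S\cap T|+1\leq\tau d+1=h^0(\OO_T(d)).
\]
So $\OO_T(d)$ has a section that vanishes at $Q$, vanishes doubly at each point of $S\cap T$ other than $P$, and has any prescribed restriction to $2P\cap T$. Extend it by zero on $E$. If $Q\in S$, the extension vanishes on $2Q\cap C$, since a local parameter of $T$ at $Q$ also extends by zero. As $Z\subseteq2S\cap C$, we conclude that $V^d$ contains the nonzero ideal $\OO_{Z,P}$ of $A$. This contradicts Lemma~\ref{Lem: duality}(a) and (b).\qedhere
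\end{enumerate}
\end{proof}

\subsection{Constructions}

Fix $s\geq0$ and $d\geq3s+6$. Put $c=n+s$ and $k=d-s-2$, so that
\begin{equation}\label{Eq: k}
k\geq s+1\qquad\text{and}\qquad 2k-d\geq s+2.
\end{equation}
The next lemma lets us test (T2) on a curve.

\begin{lemma}\label{Lem: on curve}
Let $C$ be a connected reduced curve of degree $c$, and let $S\subseteq C$ be a finite set that spans $\PP^n$ and is independent in degree $k$. Suppose that $2S\cap C$ is dependent in degree $d$, and that $2S'\cap C$ is independent in degree $d$ for all $S'\subsetneq S$. Then $S$ is minimally Terracini.
\end{lemma}
\begin{proof}
The scheme $2S$ is dependent because its subscheme $2S\cap C$ is. Let $S'\subsetneq S$ and $P\in S'$. By Theorem~\ref{Thm: Giaimo}, the kernel of $\OO_{2P}\to\OO_{2P\cap C}$ consists of the images of the forms $f$ of degree $s+2$ that vanish on $C$. Choose a form $g$ of degree $k$ that vanishes on $S'\setminus\{P\}$ but not at $P$. The products $fg$ still map onto this kernel, and they vanish on the rest of $2S'$. So the image of $R_d$ in $H^0(\OO_{2S'})$ contains the kernel of the restriction to $2S'\cap C$. As $2S'\cap C$ is independent, so is $2S'$. Finally, a multiple of $f^2$ gives (T3), since $2(s+2)\leq d$.
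\end{proof}

By Theorem~\ref{Thm: Giaimo} and \eqref{Eq: k}, the hypotheses of this lemma may be checked with sections of $\OO_C(k)$ and $\OO_C(d)$ in place of forms.

\begin{proposition}\label{Prop: existence}
Let $x$ be an integer and put $\varepsilon=cd+2-2x$. If $-1\leq\varepsilon\leq\gamma_d(s)$, then $x\in X(n,d)$.
\end{proposition}
\begin{proof}
If $\varepsilon\in\{-1,0\}$, take any $x$ points on a smooth rational curve of degree $c$ that spans $\PP^n$. We have $2(x-1)\leq cd+1<2x$ and $c<x\leq ck+1$, so Lemma~\ref{Lem: on curve} applies. From now on $\varepsilon\geq1$, and so $s\geq1$.

The remaining examples have a common shape. Choose $2\leq e\leq s+2$ and $0\leq\delta\leq g_e$, and take $D\in\Sev_{e,\delta}$ in a plane of $\PP^n$. Write
\[
M_e-3\delta=2a+\alpha,\qquad\alpha\in\{0,1\}.
\]
Since $d\geq3e$, we have $M_e-3\delta\geq e^2+6e-3$, so $a\geq3$. Let $S_D$ consist of the nodes and $a$ general points of $D$. Then choose $q\in\{1,2\}$ general points $Q_1,\dots,Q_q$ of $D$. We will form a curve $C$ of degree $c$ spanning $\PP^n$ by attaching to $D$ one or two disjoint smooth rational curves, whose union meets $D$ in the reduced scheme $\{Q_1,\dots,Q_q\}$. For each attached curve $T$, of degree $\tau$, write
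\[
\tau d+1=2b+\beta,\qquad\beta\in\{0,1\},
\]
and let $S_T$ be a set of $b$ points of $T\setminus D$. Let $S$ be the union of $S_D$ and the sets $S_T$. It spans $\PP^n$, because $a\geq3$ and $b>\tau$.

We check that $S$ is independent in degree $k$. By \eqref{Eq: k} we have $2k-d\geq e$, so
\[
|S_D|\leq M_e/2\leq ek+1-g_e=H_D(k).
\]
The nodes are independent in degree $k$ and the other points are general, so $S_D$ is independent in degree $k$. Also $2k-d\geq3$ gives $b+2\leq\tau k+1$. Hence any section of $\OO_D(k)$ extends to each $T$ with prescribed values on $S_T$.

Let $W_D\subseteq H^0(\OO_D(d))$ be the space of sections that vanish on $2S_D\cap D$, and define $W_T$ in the same way. On each component these conditions are independent, by Lemma~\ref{Lem: nodal}(1) in the case of $D$. Thus $\dim W_D=\alpha$ and $\dim W_T=\beta$. It follows that $2S\cap C$ is independent in degree $d$ if and only if the map
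\[
\rho:W_D\oplus\bigoplus_TW_T\to\CC^q,
\]
which takes the differences of the values at the points $Q_j$, is onto. The same criterion applies to subsets of $S$.

Removing a point of $S_D$ enlarges $W_D$ to dimension at least two. It then maps onto $\CC^q$, as the $Q_j$ are general. Removing a point of $S_T$ turns $W_T$ into a complete linear series of positive degree on $\PP^1$, which takes arbitrary values on $T\cap D$. We now choose the parameters.

\begin{enumerate}
\item Case 1: $\varepsilon\leq s(s-1)+1$, or $d$ is even. We have $g_2=0$ and $g_{e+1}\leq2g_e+1$. So the intervals $[g_e+1,2g_e+1]$ with $2\leq e\leq s+1$ cover all integers from $1$ to $s(s-1)+1$. Choose $e$ so that $\varepsilon$ lies in its interval; if $d$ is even and $\varepsilon=s(s-1)+2$, take $e=s+1$. Let $q=2$, and use Lemma~\ref{Lem: position} to attach one curve $T$ of degree $\tau=c-e\geq n-1$ through $Q_1$ and $Q_2$.

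Since $\beta=1$ for even $d$, the integer $j=\varepsilon-g_e-\beta$ satisfies $0\leq j\leq g_e+1$. Also $j\equiv M_e\pmod2$. Take $\delta=\min(j,g_e)$. Then $\alpha=j-\delta$, and
\[
2|S|=cd+2-(g_e+\delta+\alpha+\beta)=2x.
\]
If $\alpha+\beta\leq1$, then $\rho$ is not onto. Suppose that $\alpha=\beta=1$. The generator of $W_D$ is nonzero at $Q_1$ and $Q_2$. In a coordinate $z$ on $T$ with $Q_1=0$ and $Q_2=\infty$, the generator of $W_T$ is $\prod_{\zeta\in S_T}(z-\zeta)^2$. The ratio of its values at $Q_1$ and $Q_2$ is a fixed nonzero multiple of $\prod\zeta^2$. We choose $S_T$ so that this ratio agrees with the one for $W_D$, and again $\rho$ is not onto. As we saw above, $\rho$ becomes onto when any point is removed.

\item Case 2: $\varepsilon>s(s-1)+1$ and $d$ is odd. Take $e=s+2$. Then $g_e\leq\varepsilon\leq2g_e$, and we take $\delta=\varepsilon-g_e$. Write $n-2$ as a sum of $q\in\{1,2\}$ positive odd numbers $\tau_j$. Attach at $Q_j$ a rational normal curve $T_j$ of degree $\tau_j$, in such a way that these curves and $D$ span $\PP^n$. The spans $\langle T_j\rangle$ are then disjoint, and $\langle T_j\rangle\cap\langle D\rangle=\{Q_j\}$.

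Each $\tau_jd$ is odd, so $W_{T_j}=0$. From $\varepsilon\equiv cd\pmod2$ we get $\alpha=q-1$. Hence
\[
2|S|=(M_e-\delta-q+1)+(n-2)d+q=cd+2-g_e-\delta=2x,
\]
and $\rho$ is not onto. It becomes onto when a point of $S_D$ is removed. When a point of $S_{T_j}$ is removed, its image contains the $j$-th coordinate vector. If $q=2$, the image also contains the values of the generator of $W_D$, which are both nonzero. So $\rho$ becomes onto here too.
\end{enumerate}
In both cases Lemma~\ref{Lem: on curve} shows that $S\in\TT(n,d;x)'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: exact}]
Part (1) is Theorem~\ref{Thm: gaps} if $d$ is odd or $s=1$, and it follows from Proposition~\ref{Prop: even} otherwise. Part (2) is Proposition~\ref{Prop: existence}.
\end{proof}

\appendix

\section{Technical Lemmas}\label{App}

The first lemma supplies the parameters used in the proof of Theorem~\ref{Thm: plane}. Write
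\[
L_c=c(d+3-c)=M_c+1-g_c.
\]

\begin{lemma}\label{Lem: numerics}
Let $d\geq4$ and $d+1\leq x\leq N(d)/3$. Suppose that no $c\geq2$ satisfies $M_c+2<2x<L_{c+1}$. Then there are integers $2\leq c\leq d/2+1$, $0\leq\delta\leq g_c$ and $a\geq3$ such that $\delta+a=x$ and
\[
3\delta+2a\in\{M_c+1,M_c+2\},\qquad a-1\leq N(d-c)-N(d-2c).
\]
\end{lemma}
\begin{proof}
We have $L_2=2d+2\leq2x$. Let $c\leq d/2+1$ be the largest integer with $L_c\leq2x$. We claim that
\begin{equation}\label{Eq: two bounds}
2x\leq M_c+2\qquad\text{and}\qquad 3x-2\leq N(d)-N(d-2c).
\end{equation}
\begin{enumerate}
\item Case 1: $2c>d$. The second inequality is clear. For the first,
\[
N(d-c)\leq\tfrac18(d+1)(d+3)\leq\tfrac13N(d),
\]
so $M_c\geq\frac23N(d)\geq2x$.
\item Case 2: $2c\leq d$. By maximality $2x\leq L_{c+1}-1$, so the hypothesis gives the first inequality. Also $N(d)-N(d-2c)=c(2d+3-2c)$. For $c\geq3$, the second inequality follows from
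\[
2c(2d+3-2c)-(3L_{c+1}-7)=(c-3)(d-c)+1>0.
\]
For $c=2$ we have $x=d+1$, and it reads $3d+1\leq4d-2$.
\end{enumerate}
Put $\delta=\max(0,M_c+1-2x)$ and $a=x-\delta$. Since $2x\geq L_c\geq c(c+1)$, we get $\delta\leq g_c$ and $a\geq\binom{c+1}{2}-g_c=2c-1\geq3$. By \eqref{Eq: two bounds}, the number $3\delta+2a=2x+\delta$ is $M_c+1$ or $M_c+2$, and
\[
a-1=3x-(3\delta+2a)-1\leq3x-2-M_c\leq N(d-c)-N(d-2c).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem: position}
Let $n\geq3$, let $D\subseteq\PP^n$ be an integral plane curve of degree at least two, and let $Q_1,Q_2$ be general points of $D$. For $\tau\geq n-1$, there is a smooth rational curve $T$ of degree $\tau$ such that $D\cup T$ spans $\PP^n$ and $D\cap T=\{Q_1,Q_2\}$ as schemes.
\end{lemma}
\begin{proof}
Start with a smooth rational curve of degree $\tau$ through $Q_1$ and $Q_2$ whose span has dimension $\min(\tau,n)$. Let $T$ be its image under a general element of the connected group $G$ of projectivities fixing $Q_1$ and $Q_2$. Let $L$ be the line $Q_1Q_2$.

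The group $G$ is transitive on $\PP^n\setminus L$ and on $L\setminus\{Q_1,Q_2\}$. Our two curves meet the first orbit in dimension one and the second in finite sets. Since $n\geq3$, counting dimensions shows that $T$ misses $D$ in both orbits. Next, $L$ is not tangent to $D$ at $Q_j$, and $G$ is transitive on the other lines through $Q_j$. So $T$ and $D$ have different tangent lines there. Finally, $G$ is transitive on the hyperplanes containing $L$. So if $\langle T\rangle$ is a hyperplane, it does not contain $D$.
\end{proof}

\begin{lemma}\label{Lem: range}
Let $d\geq15$. If some integer $x$ satisfies the inequalities in Theorem~\ref{Thm: exact}(1), then $s\leq d/3-2$.
\end{lemma}
\begin{proof}
This is clear for $s\leq3$, so let $s\geq4$. The inequalities give $d\geq s(s+1)+3$ if $d$ is odd, and $d\geq s(s-1)+6$ if $d$ is even. Both bounds are at least $3s+6$.
\end{proof}

\end{document}
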